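\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Qpbar}{\overline{\mathbb Q}_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\XX}{\mathfrak X}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\wt}{\mathbin{\widehat\otimes}}
\newcommand{\LG}{{}^LG}
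\newcommand{\Ghat}{\widehat G}
\newcommand{\That}{\widehat T}
\newcommand{\ghat}{\widehat{\mathfrak g}}
\newcommand{\that}{\widehat{\mathfrak t}}
\newcommand{\rhobar}{\overline\rho}
\newcommand{\Thetabar}{\overline\Theta}
\newcommand{\Rey}{\mathsf R}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\univ}{\mathrm{univ}}

\title[Infinitesimal characters: Banach coefficients and growth]{Infinitesimal characters of pseudocharacters:\\ Banach coefficients and optimal growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pa\v{s}k\={u}nas and Quast attach an infinitesimal character to a rigid analytic family of Lafforgue's pseudocharacters of the Galois group of a finite extension of $\Qp$. We extend their theorem to all $p$-adic fields with perfect residue field and to coefficients in any commutative Banach algebra. In their original setting we show that a central element of degree $d$ gives a function of logarithmic growth of order exactly $d$ on every component of the space of pseudocharacters, and that every infinitesimal character occurs on a Zariski dense set. The growth estimate comes from a bound for the norm of the Sen operator, which we prove with the optimal constant.
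\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a finite extension $F$ of $\Qp$ and a connected reductive $F$-group $G$ with Lie algebra $\mathfrak g$ and $L$-group $\LG$. Write $\ZZ$ for the centre of the enveloping algebra of $\Res_{F/\Qp}\mathfrak g$. Given a continuous admissible representation $\rho:\Gamma_F\to\LG(A)$ over an affinoid algebra, Dospinescu, Pa\v{s}k\={u}nas and Schraen \cite{DPS} evaluate invariant polynomials on its Sen operator and obtain a homomorphism $\zeta_\rho:\ZZ\to A$. The main theorem of Pa\v{s}k\={u}nas and Quast \cite[Theorem 1.1]{PQ} says that a pseudocharacter is enough. To a continuous admissible $\LG$-pseudocharacter $\Theta$ over a rigid space $Y$ they attach $\zeta_{Y,\Theta}:\ZZ\to\OO(Y)$, functorially in $Y$ and compatibly with $\rho\mapsto\zeta_\rho$ at $\Qpbar$-points.

Their proof uses normality and dimension estimates for deformation spaces, together with the Hebbarkeitssatz. It is therefore tied to finite extensions of $\Qp$, and it does not tell us how large the functions $\zeta_{Y,\Theta}(z)$ are. For $\GL_n$, Jiang and Pan \cite[\S2.2]{JP} have since found a proof which avoids normality, still for finite extensions of $\Qp$.

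We improve the theorem in two ways: we remove the finiteness assumptions on the field and on the coefficients, and we determine the size of the resulting functions. By a \emph{$p$-adic field} we mean a complete discretely valued extension of $\Qp$ with perfect residue field.

\begin{thm}[Section \ref{sec_constr}]\label{thmA}
Let $K$ be a $p$-adic field and $G$ a connected reductive group over $K$. There is exactly one way to attach a $K$-algebra homomorphism
$$\zeta_{A,\Theta}:Z(\mathfrak g)\to K\wt_{\Qp}A$$
to each commutative Banach $\Qp$-algebra $A$ and each continuous admissible $\LG$-pseudocharacter $\Theta$ of $\Gamma_K$ over $A$, so that:
\begin{enumerate}
\item $\zeta_{A',\Theta\otimes_AA'}=(1\otimes f)\circ\zeta_{A,\Theta}$ for every continuous homomorphism $f:A\to A'$;
\item $\zeta_{A,\Theta_\rho}=\zeta_\rho$ for every continuous admissible $\rho:\Gamma_K\to\LG(A)$.
\end{enumerate}
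\end{thm}

The algebra $A$ need not be noetherian or reduced. It may have no $\Qpbar$-points, which is why (2) replaces the specialisation property of \cite{PQ}. For $K=F$, an $F$-algebra homomorphism $Z(\mathfrak g)\to F\otimes A$ is the same as a $\Qp$-algebra homomorphism $\ZZ\to A$, and gluing over affinoids recovers the family $\zeta_{Y,\Theta}$.

For the second improvement we return to $K=F$. Let $L/\Qp$ be finite with residue field $k$. Let $\Thetabar$ be a continuous admissible $\LG$-pseudocharacter of $\Gamma_F$ over $k$, with universal deformation ring $(R^{\ps},\mm)$ over $\OO_L$. Let $\XX$ be a connected component of $(\Spf R^{\ps})^{\rig}$ and let $\zeta:\ZZ_L\to\OO(\XX)$ be the infinitesimal character of the universal deformation. For $f\in\OO(\XX)$ and $r<1$ put
$$\|f\|_r=\sup\{|f(x)| : x\in\XX,\ |g(x)|\le r\text{ for all }g\in\mm\}.$$
Let $\deg z$ be the degree of $z\in\ZZ_L$ for the Poincar\'e--Birkhoff--Witt filtration.

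\begin{thm}[Section \ref{sec_appl}]\label{thmB}
For all $p$, $F$, $G$, $\Thetabar$ and $\XX$ the following hold.
\begin{enumerate}
\item For each non-zero $z\in\ZZ_L$ there are $c_1,c_2>0$ such that, for all $r$ close to $1$,
$$c_1(1-r)^{-\deg z}\le\|\zeta(z)\|_r\le c_2(1-r)^{-\deg z}.$$
\item For each $L$-algebra homomorphism $\lambda:\ZZ_L\to\Qpbar$, the points of $\XX$ with infinitesimal character $\lambda$ are Zariski dense in the irreducible component of $\Spec R^{\ps}[1/p]$ corresponding to $\XX$.
\end{enumerate}
\end{thm}

Thus $\zeta(z)$ grows exactly as $\log(1+T)^{\deg z}$ does on the open unit disc. In particular $\zeta$ is injective, and $\zeta(z)$ is bounded only if $z$ is a scalar. Part (2) makes no integrality or regularity assumption on $\lambda$. For $\GL_n$ and fixed regular Hodge--Tate weights, density theorems for potentially semistable points were proved by global methods in \cite{EP}.

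The upper bound in (1) rests on the following inequality. Let $\pi_K$ be a uniformiser of $K$, let $\mathfrak D_K$ be its absolute different, normalise $|p|=p^{-1}$, and put
$$\kappa_K=\frac{p^{1/(p-1)}}{|\pi_K\mathfrak D_K|},\qquad \ell(r)=\max_{j\ge0}p^jr^{p^j}\quad(0<r<1).$$
So $\ell(r)$ is the Gauss norm of $\log(1+T)$ at radius $r$.

\begin{thm}[Section \ref{sec_sen}]\label{thmC}
Let $K$ be a $p$-adic field, $B$ a Banach $\Qp$-algebra, not necessarily commutative, and $\rho:\Gamma_K\to B^\times$ a continuous homomorphism. If $\|\rho(g)-1\|\le r$ for all $g$ in the wild inertia subgroup, where $0<r<1$, then the Sen operator of $\rho$ satisfies
$$\|\theta_\rho\|\le\kappa_K\,\ell(r).$$
For every finite extension $K$ of $\Qp$ and every $r\in p^{\mathbb Q}\cap(0,1)$, equality is attained by a finite dimensional representation.
\end{thm}

The constant in Theorem \ref{thmC} is thus optimal. In Theorem \ref{thmB} it is the exponent which is optimal; we do not determine the best $c_1$ and $c_2$.

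\subsection{Strategy of the proof}
For Theorem \ref{thmA} we show that a continuous pseudocharacter of any profinite group over $A$ comes from a continuous representation over a Banach algebra containing $A$ as a direct summand (Theorem \ref{reconstruct}). Without topologies this is due to Procesi \cite{Pro} for $\GL_n$, and in general it follows from the work of Emerson--Morel \cite{EM}. The new point is that the denominators of the Reynolds operator grow at most exponentially. We then descend to $A$ using Sen's operator for non-commutative Banach algebras \cite{Sen}. The idea of applying it to the algebra spanned by the Galois group and taking traces is the one used in \cite{JP}; see also \cite[\S4.3]{BCh}.

For Theorem \ref{thmC} we pass to the case where the maximal pro-$p$ quotient of $\Gamma_K$ is free, so that there is a universal $\rho$. We run the Tate--Sen method \cite{BC} along a $\Zp$-extension containing $K(\pi_K^{1/p})$, for which all the constants can be computed exactly. This handles $r<p^{-1/(p-1)}$. For larger $r$ we first run the method in characteristic $p$ and rescale by Frobenius, in the spirit of \cite{CC}. This gives the bound at the break points of $\ell$, and convexity gives the rest.

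The lower bound and the density in Theorem \ref{thmB} come from representations normalising a maximal torus. We show that they exist on every component, using the description of components in \cite{defG}. Lifts of this kind were used by Lin \cite{Lin} and Aoki \cite{Aoki} to produce crystalline points.

\subsection{Application}
Theorem \ref{thmC} bounds the denominators of Hodge--Tate--Sen weights in terms of the dimension alone. If $L$ has ramification index $e$, then every weight $h$ of every continuous representation $\Gamma_K\to\GL_n(L)$ satisfies
$$|h|\le\kappa_K\,\ell(p^{-1/(ne)})\le\kappa_K\,ne;$$
see Corollary \ref{weights}.

\subsection{Overview by section}
Section \ref{sec_rey} contains the estimate from invariant theory, which Section \ref{sec_laf} applies to pseudocharacters. Theorems \ref{thmC} and \ref{thmA} are proved in Sections \ref{sec_sen} and \ref{sec_constr}. Section \ref{sec_torus} constructs families normalising a torus, and Section \ref{sec_appl} proves Theorem \ref{thmB}.

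\subsection{Notation}
For a $p$-adic field $K$ we write $\Gamma_K$ for its absolute Galois group, $C$ for its completed algebraic closure and $\chi$ for the cyclotomic character. We fix a finite Galois extension $E/K$ splitting $G$ and put $H=\LG=\Ghat\rtimes\Gal(E/K)$, a group scheme over $\Zp$. The torus in the pinning of $\Ghat$ is $\That$, the Weyl group is $W$, and $\ghat$, $\that$ are the Lie algebras over $\Qp$. A representation or pseudocharacter with values in $H$ is \emph{admissible} if it induces the natural map $\Gamma_K\to\Gal(E/K)$. The ring of integers of $L$ is $\OO$, with uniformiser $\varpi$.

Banach algebras are unital and over $\Qp$. Their norms are ultrametric and submultiplicative, with $\|1\|\le1$. Completed tensor products are over $\Qp$ and carry the tensor norm. We put
$$r_n=p^{-1/(p^{n-1}(p-1))}\qquad(n\ge0),$$
so that $r_{n+1}^p=r_n$. Then $\ell(r)=r$ on $(0,r_1]$ and $\ell(r)=p^jr^{p^j}$ on $[r_j,r_{j+1}]$; in particular $\ell(r_{j+1})=p^jr_1$. Comparing with the function $t\mapsto tr^t$ shows that $\ell(r)\le1/\log(1/r)$, and that $(1-r)\ell(r)$ is bounded away from $0$ as $r\to1$.

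\section{The Reynolds operator}\label{sec_rey}

Let $M$ be a representation of $\Ghat$ on a free $\Zp$-module of finite rank $m$. Let $\mathcal M_d=(M^*)^{\otimes d}$ be the lattice of $d$-linear forms on $M$. We write $\Rey$ for the Reynolds operator, that is, the equivariant projection of a rational $\Ghat_{\Qp}$-module onto its invariants. The purpose of this section is to prove Proposition \ref{generators}.

\begin{lem}\label{denominators}
There is an integer $c_0\ge0$ such that $p^{c_0d}\,\Rey(\mathcal M_d)\subset\mathcal M_d$ for all $d\ge1$.
\end{lem}

\begin{proof}
The projection onto the invariants of the maximal central torus preserves $\mathcal M_d$, so we may work on these invariants. Choose an integer $b\ge1$ such that $|\langle\xi,\alpha^\vee\rangle|\le b$ for all weights $\xi$ of $M$ and all coroots $\alpha^\vee$. Let $\varrho$ be half the sum of the positive roots of $\Ghat$.

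Let $\Phi$ be an irreducible component of the root system, with Coxeter number $h$. By the Harish-Chandra isomorphism, for each integer $j$ there is a central element $z_{\Phi,j}\in U(\ghat)$ which acts on the irreducible module of highest weight $\xi$ by
$$\prod_{\alpha\in\Phi}\bigl(j-\langle\xi+\varrho,\alpha^\vee\rangle\bigr).$$
It depends polynomially on $j$. Hence there is $a$, independent of $j$ and $d$, such that $p^az_{\Phi,j}$ preserves $\mathcal M_d$. Put $z=\prod_\Phi\prod_{j=h}^{h+bd-1}z_{\Phi,j}$.

If $\xi\ne0$ is the highest weight of a constituent, then for some $\Phi$ the highest coroot $\beta^\vee$ of $\Phi$ satisfies $1\le\langle\xi,\beta^\vee\rangle\le bd$. As $\langle\varrho,\beta^\vee\rangle=h-1$, the element $z$ kills this constituent. On the trivial representation $z$ acts by a scalar $z_0$. It is a product, over the roots, of products of $bd$ consecutive positive integers not exceeding $2h+bd$. Thus $z_0\ne0$ and $v_p(z_0)=O(d)$. Since $\Rey=z/z_0$ and $z$ has $O(d)$ factors, the lemma follows.
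\end{proof}

\begin{prop}\label{generators}
There are an integer $c\ge0$ and a finite set $\mathcal F$ of invariant multilinear forms on $M$ of positive degree with the following property. For all $d\ge1$ and $f\in\mathcal M_d$, the form $p^{cd}\Rey(f)$ is a $\Zp$-linear combination of products of members of $\mathcal F$, in each of which every one of the $d$ variables occurs once.
\end{prop}

\begin{proof}
By \cite[Theorem 2]{Ses} the $\Zp$-algebra of invariant polynomials on $M^{\oplus m}$ is generated by finitely many multihomogeneous elements of positive degree. Let $\mathcal F$ consist of their full polarisations, and let $\mathcal P_d\subset\mathcal M_d$ be the span of the products in the statement. The full polarisation of a product is a sum of products of full polarisations. So $\mathcal P_d$ contains the full polarisation of every multihomogeneous invariant of degree $d$ on $M^{\oplus m}$. It is also stable under the symmetric group $S_d$.

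Let $f\in\mathcal M_d$ be invariant. For a partition $\mu$ of $d$, let $a_\mu$ and $b_\mu$ be the row symmetriser and column antisymmetriser of a tableau of shape $\mu$, and let $n_\mu$ be the dimension of the corresponding representation of $S_d$. Writing $1$ as the sum of the primitive central idempotents gives
$$(d!)^2f=\sum_\mu n_\mu^2\sum_{\sigma\in S_d}\sigma b_\mu a_\mu\sigma^{-1}f.$$
If $\mu$ has more than $m$ rows then $b_\mu$ kills $\mathcal M_d$. Otherwise $g=a_\mu\sigma^{-1}f$ is symmetric in the variables of each row. Equating the variables in each row gives an invariant polynomial on $M^{\oplus m}$ whose full polarisation is $\mu_1!\cdots\mu_m!\,g$. Hence $d!\,g\in\mathcal P_d$, and so $(d!)^3f\in\mathcal P_d$. As $v_p(d!)\le d$, we may take $c=c_0+3$.
\end{proof}

\section{Pseudocharacters over Banach algebras}\label{sec_laf}

An $H$-pseudocharacter of a group $\Gamma$ over a $\Zp$-algebra $A$ is a sequence of algebra homomorphisms $\Theta_d:\Zp[H^d]^{\Ghat}\to\mathrm{Map}(\Gamma^d,A)$ compatible with substitution and multiplication of the variables \cite[Definition 4.1]{PQ}. It is continuous if all the functions $\Theta_d(f)$ are. A representation $\rho$ has the pseudocharacter $\Theta_\rho$ given by $(\Theta_\rho)_d(f)=f\circ\rho^d$.

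\begin{thm}\label{reconstruct}
Let $\Gamma$ be a profinite group and $\Theta$ a continuous $H$-pseudocharacter of $\Gamma$ over a commutative Banach algebra $A$. There are a continuous homomorphism $A\to B$ of commutative Banach algebras, admitting a continuous $A$-linear retraction, and a continuous representation $\rho:\Gamma\to H(B)$ with $\Theta_\rho=\Theta\otimes_AB$.
\end{thm}

\begin{proof}
Let $\Spec A'$ be the fibre over $\Theta$ of the morphism from the scheme of representations of the abstract group $\Gamma$ to the scheme of its pseudocharacters. Let $\rho:\Gamma\to H(A')$ be the tautological representation. The group $\Ghat$ acts on $A'$, and $(A')^{\Ghat}=A$ by the theorem of Emerson--Morel \cite[Theorem 4.3, Lemma 4.7]{PQ}. Hence $\Rey:A'\to A$ is an $A$-linear retraction. We will complete a subring of $A'$.

Choose a closed embedding $H\subset\SL_n$ over $\Zp$ and extend $\rho$ linearly to $\Qp[\Gamma]\to M_n(A')$. Apply Proposition \ref{generators} to $M=M_n(\Zp)$ with the conjugation action, and let $N$ be the largest degree of a member of $\mathcal F$. For a $d$-linear form $f$ and $y_i\in\Qp[\Gamma]$ write
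$$f[y_1,\dots,y_d]=f(\rho(y_1),\dots,\rho(y_d))\in A'.$$
This is equivariant in $f$, so $\Rey(f[y_1,\dots,y_d])=(\Rey f)[y_1,\dots,y_d]$. If $f\in\mathcal F$, then $f[\,\cdot\,]$ restricts on $\Gamma^d$ to the continuous $A$-valued function $\Theta_d(f)$.

Let $A_0$ be the unit ball of $A$ and put $\Lambda=\Zp[\Gamma]$. By compactness there is $a\ge0$ such that $f[p^a\Lambda,\dots,p^a\Lambda]\subset p^{cN}A_0$ for all $f\in\mathcal F$. By uniform continuity, for each $i\ge1$ there is an open normal subgroup $U_i$ with the following property. Put $I_i=\ker(\Lambda\to\Zp[\Gamma/U_i])$. Then $f[y_1,\dots,y_d]\in p^{(i+c)N}A_0$ whenever $f\in\mathcal F$, all $y_j$ lie in $\Lambda$, and one of them lies in $I_i$. Let
$$\mathcal Y=p^a\Lambda\cup\bigcup_{i\ge1}p^{-i}I_i.$$
Looking at the largest $i$ which occurs among the arguments, we see that
\begin{equation}\label{small}
f[y_1,\dots,y_d]\in p^{cd}A_0\qquad(f\in\mathcal F,\ y_j\in\mathcal Y).
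\end{equation}

Let $B_0\subset A'$ be the $A_0$-algebra generated by the entries of the matrices $\rho(y)$ for $y\in\mathcal Y$. A product of $d$ such entries has the form $f[y_1,\dots,y_d]$ with $f\in\mathcal M_d$ and $y_j\in\mathcal Y$. By Proposition \ref{generators} and \eqref{small}, its image under $\Rey$ lies in $A_0$. Thus $\Rey(B_0)\subset A_0$.

Let $B=\widehat{B_0}[1/p]$, where $\widehat{B_0}$ is the $p$-adic completion. Then $\Rey$ extends to a continuous retraction $B\to A$. The representation $\rho$ is defined over $B_0[1/p]$. It is continuous over $B$, because $\rho(\gamma u)-\rho(\gamma)\in p^iM_n(B_0)$ for $\gamma\in\Gamma$ and $u\in U_i$.
\end{proof}

\section{The norm of the Sen operator}\label{sec_sen}

In this section we prove Theorem \ref{thmC}. It does not depend on the previous two sections.

\subsection{Sen's operator}\label{sec_senop}
Let $B$ be a Banach algebra and $\rho:\Gamma_K\to B^\times$ a continuous homomorphism. Let $\Gamma_K$ act on $C\wt B$ through $C$. We recall the theorem of Sen \cite{Sen}; compare \cite[\S\S3--4]{BC} and \cite[\S2.2]{JP}. There are a finite extension $K'/K$, a unit $u\in C\wt B$ and $\phi\in K'\wt B$ such that
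\begin{equation}\label{sen}
u^{-1}\rho(g)g(u)=\exp(\log\chi(g)\,\phi)
\end{equation}
for all $g$ in an open subgroup, and $\theta_\rho:=u\phi u^{-1}\in C\wt B$ is independent of all choices.

It follows that $\theta_\rho$ commutes with continuous homomorphisms $B\to B'$. It is unchanged if we replace $K$ by a finite extension or by the completion of its maximal unramified extension. Replacing $(u,\phi)$ by $(\rho(g)g(u),g(\phi))$ gives
\begin{equation}\label{equivariance}
g(\theta_\rho)=\rho(g)^{-1}\theta_\rho\,\rho(g)\qquad(g\in\Gamma_K).
\end{equation}

By \cite[\S3.3]{Tate}, the class of $\log\chi$ is a $K$-basis of $H^1(\Gamma_K,C)$. So for a continuous homomorphism $c:\Gamma_K\to\Qp$ there is a unique $a(c)\in K$ such that $c(g)=a(c)\log\chi(g)+(g-1)b$ for some $b\in C$.

\begin{lem}\label{other_tower}
Suppose that $u^{-1}\rho(g)g(u)=\exp(c(g)\phi)$ on an open subgroup, where $u\in(C\wt B)^\times$ and $\phi\in K'\wt B$ with $K'/K$ finite. Then $\theta_\rho=a(c)\,u\phi u^{-1}$.
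\end{lem}

\begin{proof}
After subtracting an element of $\overline K$ from $b$ and shrinking the subgroup, we may assume that $b$ is as small as we like. Then the pair $(u\exp(-b\phi),a(c)\phi)$ satisfies \eqref{sen}.
\end{proof}

In particular, if $c$ is $\Zp$-valued and $T\in B$ is topologically nilpotent, then the character $(1+T)^c$ has Sen operator $a(c)\log(1+T)$.

\subsection{A maximally ramified tower}\label{sec_tower}
In this subsection and the next we assume that $K$ has algebraically closed residue field and contains the $p$-th roots of unity. Then $\Gamma_K$ has cohomological dimension at most $1$, so its maximal pro-$p$ quotient is free \cite[II.3.3, I.4.2]{Serre}.

Let $C^\flat$ be the tilt of $C$. Let $\epsilon,\pi^\flat\in C^\flat$ be compatible systems of primitive $p$-power roots of unity and of $p$-power roots of $\pi=\pi_K$. Define $\nu:\Gamma_K\to\Zp$ by $g(\pi^\flat)=\epsilon^{\nu(g)}\pi^\flat$. Modulo $p$, the function $\nu$ is a non-zero homomorphism. By freeness it lifts to a continuous homomorphism $c:\Gamma_K\to\Zp$, and we fix any such lift. Let $K_n$ be the layers of the corresponding $\Zp$-extension $K_\infty$, so that $K_1=K(\pi^{1/p})$. Let $\gamma\in\Gal(K_\infty/K)$ satisfy $c(\gamma)=1$.

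\begin{defi}
A \emph{good tower} is a sequence $k_0\subset k_1\subset\cdots$ of complete discretely valued subfields of $C$ or $C^\flat$, together with an isometric automorphism $\sigma$ of their union preserving each $k_n$, such that:
\begin{enumerate}
\item for $n\ge1$, the extension $k_n/k_{n-1}$ is totally ramified of degree $p$, and $r_n\in|k_{n-1}^\times|$;
\item the norm $\sup_{x\ne0}|\sigma x-x|/|x|$ of $\sigma-1$ on $k_n$ equals $r_n$ for $n\ge1$, and is at most $r_0$ for $n=0$.
\end{enumerate}
We write $\widehat k_\infty$ for the completion of the union.
\end{defi}

\begin{lem}\label{towers}
For each $j\ge0$, the fields $k_n=K_{j+n}$ form a good tower with $\sigma=\gamma^{p^j}$. If $\mathbb E\subset C^\flat$ is the field of norms of $K_\infty/K$, then the fields $k_n=\mathbb E^{1/p^n}$ form a good tower with $\sigma=\gamma$. In both cases $\widehat k_\infty$ is the fixed field of $\ker c$.
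\end{lem}

\begin{proof}
The first ramification break $i$ of the cyclic extension $K_n/K$ is the same in the upper and the lower numbering, so it does not depend on $n\ge1$. Computing it in $K(\pi^{1/p})$ gives $|\pi|^{i/p}=r_1$. Hence $\gamma-1$ has norm $|\pi|^{i/p^n}=r_n$ on $K_n$.

Let $s_j$ be the norm of $\gamma^{p^j}-1$ on $K_n$. The binomial theorem gives $s_{j+1}\le\max(s_j^p,s_j/p)$. So $s_j\le r_{n-j}$ for $j\le n-1$, and a strict inequality for one $j$ would give $s_{n-1}<r_1$. This is impossible, since $\gamma^{p^{n-1}}$ has a primitive $p$-th root of unity as an eigenvalue on $K_n$. As $r_1\in|K^\times|$, the first assertion follows.

By \cite[\S\S3.3, 4.2, 4.3]{Win}, a uniformiser $t$ of $\mathbb E$ satisfies $|t|=|\pi|$ and $|\gamma(t)/t-1|=|t|^i=r_0$, and the completed perfection of $\mathbb E$ is the fixed field of $\ker c$ in $C^\flat$. Taking $p^n$-th roots gives the second assertion. The fixed field in $C$ is given by the Ax--Sen--Tate theorem.
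\end{proof}

\begin{lem}\label{solve}
In a good tower, every $y\in\widehat k_\infty$ can be written as $y=y_0+(\sigma-1)x$ with $y_0\in k_0$, $x\in\widehat k_\infty$, $|y_0|\le|y|$ and $|x|\le|y|/r_1$.
\end{lem}

\begin{proof}
Let $n\ge1$ and let $t$ be a uniformiser of $k_n$. The elements $1,t,\dots,t^{p-1}$ form an orthogonal basis over $k_{n-1}$, and $\sigma-1$ has norm less than $r_n$ on $k_{n-1}$. Hence $|\sigma(t)/t-1|=r_n$. For $0<j<p$ and $a\in k_{n-1}^\times$ it follows that $|(\sigma-1)t^j|=r_n|t^j|$, and that $(\sigma-1)(at^j)$ and $a(\sigma-1)t^j$ have the same leading term.

Since $r_n\in|k_{n-1}^\times|$, the leading term of any non-zero $y\in k_n$ is therefore that of an element of $k_{n-1}$ or that of some $(\sigma-1)(at^j)$. By successive approximation, $y=y'+(\sigma-1)x$ with $y'\in k_{n-1}$, $|y'|\le|y|$ and $|x|\le|y|/r_n\le|y|/r_1$. Induction on $n$ proves the lemma for $y\in\bigcup k_n$. A general $y$ is a convergent sum of such elements of absolute value at most $|y|$.
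\end{proof}

\subsection{The Tate--Sen method with exact constants}
Let $\mathbf C$ be $C$ or $C^\flat$. Let $(X_s)_{s\in S}$ be non-commuting variables and $b=(b_s)_{s\in S}$ positive real numbers. For a word $w$ in $S$, write $X_w$ and $b_w$ for the corresponding products. Let $\mathbf C\{X\}_b$ be the ring of series $\sum a_wX_w$ with $a_w\in\mathbf C$ and $|a_w|b_w\to0$, normed by $\max|a_w|b_w$. The group $\Gamma_K$ acts on the coefficients.

\begin{prop}\label{TS}
Consider one of the towers of Lemma \ref{towers}. Put $\mathcal G=\Gamma_{K_j}$ in the first case and $\mathcal G=\Gamma_K$ in the second. Let $U:\mathcal G\to\mathbf C\{X\}_b^\times$ be a continuous cocycle, and suppose that $\sup_g\|U_g-1\|<\delta<r_1$. Then there is $u$ with $\|u-1\|<1$ such that the cocycle $u^{-1}U_g\,g(u)$ is trivial on $\ker c$, and its value $V$ at $\sigma$ has coefficients in $k_0$ and satisfies $\|V-1\|\le\delta$.
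\end{prop}

\begin{proof}
Put $\mathcal H=\ker c$. Given $\eta>0$, choose an open normal subgroup $\mathcal H_1$ of $\mathcal H$ on which $\|U_h-1\|\le\eta$. There are elements $\alpha\in\mathbf C^{\mathcal H_1}$ of trace $1$ over $\mathbf C^{\mathcal H}$ with $|\alpha|$ arbitrarily close to $1$. For $C$ this is \cite[Proposition 9]{Tate}; for $C^\flat$ take $p$-power roots of any element of trace $1$. Put $u_1=\sum_\tau U_\tau\tau(\alpha)$, where $\tau$ runs over representatives of $\mathcal H/\mathcal H_1$. Then
$$\|u_1-1\|\le|\alpha|\sup_{h\in\mathcal H}\|U_h-1\|,\qquad\|U_hh(u_1)-u_1\|\le|\alpha|\eta\quad(h\in\mathcal H).$$
Repeating this with $\eta\to0$, we trivialise the cocycle on $\mathcal H$ by an element within $\delta$ of $1$. The new cocycle is determined by its value $U$ at $\sigma$. This value has coefficients in $\widehat k_\infty$ and satisfies $\|U-1\|\le\delta$.

Write $U=V+D$, where $V$ has coefficients in $k_0$ and $\|V-1\|,\|D\|\le\delta$; initially $V=1$. Applying Lemma \ref{solve} to each coefficient, we get $D=D_0-(\sigma-1)x$. Here $D_0$ has coefficients in $k_0$, $\|D_0\|\le\|D\|$ and $\|x\|\le\|D\|/r_1<1$. We have
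$$U\sigma(1+x)-(1+x)(V+D_0)=(U-1)\sigma(x)-x(V+D_0-1).$$
So $(1+x)^{-1}U\sigma(1+x)=V+D_0+D'$ with $\|D'\|\le(\delta/r_1)\|D\|$. Since $\delta<r_1$, the iteration converges.
\end{proof}

The cocycle used in the next proof is familiar from the theory of the Hodge--Tate stack \cite{AHL}.

\begin{lem}\label{period}
We have $|a(c)|=\kappa_K$.
\end{lem}

\begin{proof}
Let $Q$ be the Eisenstein polynomial of $\pi$, so that $Q'(\pi)$ generates $\mathfrak D_K$. The kernel of Fontaine's map $W(\OO_{C^\flat})\to\OO_C$ is generated by $\xi=Q([\pi^\flat])$, and also by $([\epsilon]-1)/([\epsilon^{1/p}]-1)$. Hence $[\epsilon]-1=z\xi$ in $(\xi)/(\xi^2)$, with $z\in\OO_C$ and $|z|=r_1$. Put $y=z\pi Q'(\pi)$, so that $|y|=\kappa_K^{-1}<r_1$.

In $(\xi)/(\xi^2)$ an element $g\in\Gamma_K$ multiplies $[\epsilon]-1$ by $\chi(g)$, and by Taylor's formula it multiplies $\xi$ by $1+y\nu(g)$. Therefore
$$\chi(g)=g(z)z^{-1}(1+y\nu(g)).$$
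As $|y|\in|K^\times|$ and the residue field is algebraically closed, there is $y_0\in K$ with $|y-y_0|<|y|$. Since $c\equiv\nu\pmod p$, the cocycle $U_g=(1+y\nu(g))(1+y_0)^{-c(g)}$ satisfies $\sup|U_g-1|<|y|$. By Proposition \ref{TS} with $S=\emptyset$ and $j=0$, it is cohomologous to $V^{c(g)}$ for some $V\in K$ with $|V-1|<|y|$.

Applying the Iwasawa logarithm, we find that $\log\chi=\log((1+y_0)V)\cdot c$ in $H^1(\Gamma_K,C)$. The coefficient has absolute value $|y|=\kappa_K^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
The elements $g$ with $\|\rho(g)-1\|\le r$ form an open subgroup containing wild inertia. Its fixed field is thus a finite tame extension of $K$. The number $\kappa_K$ is unchanged by finite tame extensions and by passing to the completed maximal unramified extension. So we may assume that $K$ is as in Section \ref{sec_tower} and that $\|\rho(g)-1\|\le r$ for all $g\in\Gamma_K$.

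\emph{Step 1: the universal representation.} The homomorphism $\rho$ factors through the maximal pro-$p$ quotient of $\Gamma_K$, which is free on a set of generators converging to $1$. Let $S$ be the set of those generators $s$ with $\rho(s)\ne1$, and put $t_s=\|\rho(s)-1\|/r\le1$. For $0<q<1$ let $B_q\subset C\{X\}_{qt}$ be the subring of series with coefficients in $\Qp$. Then $C\{X\}_{qt}=C\wt B_q$, and we write $\|\cdot\|_q$ for its norm.

For each $\eta>0$ only finitely many words satisfy $q^{|w|}t_w\ge\eta$, where $|w|$ is the length. So the profinite ring $\prod_w\Zp X_w$ embeds continuously in $B_q$. Sending $s\in S$ to $1+X_s$, and the other generators to $1$, defines a continuous homomorphism $\rho^{\univ}:\Gamma_K\to B_q^\times$ with $\|\rho^{\univ}(g)-1\|_q\le q$.

By functoriality its Sen operator $\theta=\sum\theta_wX_w$ does not depend on $q$ and has no constant term. The homomorphism $B_r\to B$, $X_s\mapsto\rho(s)-1$, does not increase norms and takes $\rho^{\univ}$ to $\rho$. So it suffices to prove
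\begin{equation}\label{coefficients}
|\theta_w|\,t_w\,q^{|w|}\le\kappa_K\ell(q)\qquad(|w|\ge1,\ 0<q<1).
\end{equation}
Both sides are monomials in $q$ on each interval $[r_j,r_{j+1}]$, and $\ell(q)=q$ for $q\le r_1$. Hence it is enough to prove \eqref{coefficients} at the points $q=r_{j+1}$ for $j\ge0$. This follows by passing to the limit from
\begin{equation}\label{break}
\|\theta\|_q\le\kappa_K\,p^jr_1\qquad(q<r_{j+1}).
\end{equation}
Fix such $j$ and $q$, and choose $\delta$ with $\max(q^{p^j},r_0)<\delta<r_1$.

\emph{Step 2: characteristic $p$.} Let $\rhobar$ be the reduction of $\rho^{\univ}$ modulo $p$, viewed in $C^\flat\{X\}_b$ with $b_s=(qt_s)^{p^j}$. Then $\|\rhobar(g)-1\|\le q^{p^j}$. Apply Proposition \ref{TS} to obtain $u$ and $V$.

On series with coefficients in $\mathbb E$, the $\Fp$-linear operator $\mathsf T:x\mapsto V\gamma(x)$ satisfies $\|\mathsf T-1\|\le\max(\delta,r_0)=\delta$. Hence $\mathsf T^{p^j}-1=(\mathsf T-1)^{p^j}$ has norm at most $\delta^{p^j}$. The value of the new cocycle at $\gamma^{p^j}$ is $\mathsf T^{p^j}(1)$, so
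$$\|\rhobar(g)g(u)-u\|\le\delta^{p^j}\qquad(g\in\Gamma_{K_j}).$$
Taking $p^j$-th roots of the coefficients is an equivariant ring isomorphism $C^\flat\{X\}_b\to C^\flat\{X\}_{qt}$. It raises norms to the power $p^{-j}$, and it fixes $\rhobar$, whose coefficients lie in $\Fp$. The image of $u$ is a series $v^\flat=1+\sum a_wX_w$ satisfying
\begin{equation}\label{flat}
\|v^\flat-1\|_q<1,\qquad\|\rhobar(g)g(v^\flat)-v^\flat\|_q\le\delta\quad(g\in\Gamma_{K_j}).
\end{equation}

\emph{Step 3: back to characteristic zero.} The map $C^\flat\to C$, $x\mapsto x^\sharp$, is multiplicative and equivariant, preserves absolute values, and is additive modulo $p$ on integers. By scaling, for finite sums with $n_i\in\Zp$ we have
$$\Bigl|\sum n_ix_i^\sharp-\Bigl(\sum\overline n_ix_i\Bigr)^\sharp\Bigr|\le p^{-1}\max|x_i|.$$
Put $x=\sum a_w^\sharp X_w$ and $v=1+x$, so that $\|x\|_q<1$. With $y=\rho^{\univ}(g)-1$ we have $\rho^{\univ}(g)g(v)-v=y+g(x)+y\,g(x)-x$. Comparing this with \eqref{flat} coefficient by coefficient gives
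$$\|\rho^{\univ}(g)g(v)-v\|_q\le\max\bigl(\delta,\ p^{-1}q,\ p^{-1}\|x\|_q\bigr)<r_1\qquad(g\in\Gamma_{K_j}).$$
The last inequality holds because $p^{-1}\le r_1$.

We may therefore apply Proposition \ref{TS} over $C$ to the cocycle $v^{-1}\rho^{\univ}(g)g(v)$ of $\Gamma_{K_j}$. We obtain $u'$ with $\|u'-1\|_q<1$ and $V'\in K_j\wt B_q$ with $\|V'-1\|_q<r_1$, such that
$$u'^{-1}\rho^{\univ}(g)g(u')=\exp(c(g)\phi)\quad(g\in\Gamma_{K_j}),\qquad\phi=p^{-j}\log V'.$$
Here $\|\phi\|_q\le p^jr_1$. Lemmas \ref{other_tower} and \ref{period} now give \eqref{break}, and the inequality in the theorem is proved.

\emph{Step 4: equality.} Let $K/\Qp$ be finite. By class field theory, a character $\Gamma_{K'}\to\Fp$ of a finite extension $K'$ lifts to $\Zp$ if and only if the corresponding character of $K'^\times$ kills $\mu_{p^\infty}(K')$. Choose a finite unramified extension of $K(\mu_p)$ containing all the $p$-power roots of unity of $K(\mu_p)^{\mathrm{ur}}$, and let $K'$ be its unramified extension of degree $p$. Restriction of characters corresponds to the norm, which here raises these roots of unity to the $p$-th power. So the Kummer character of a uniformiser of $K(\mu_p)$ lifts to some $c:\Gamma_{K'}\to\Zp$. By Lemma \ref{period}, $|a(c)|=\kappa_K$.

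Choose $T\in\Qpbar$ with $|T|\le r$ and $|\log(1+T)|=\ell(r)$. Induce $(1+T)^c$ from $\Gamma_{K'}$ to $\Gamma_K$, and give the matrix algebra the supremum norm. As $K'/K$ is tame and Galois, wild inertia acts by diagonal matrices within $r$ of $1$. The Sen operator has the diagonal entry $a(c)\log(1+T)$, whose norm is $\kappa_K\ell(r)$. \qed

\begin{cor}\label{weights}
Let $L/\Qp$ be finite with ramification index $e$. Every Hodge--Tate--Sen weight $h$ of a continuous representation $\rho:\Gamma_K\to\GL_n(L)$ satisfies $|h|\le\kappa_K\ell(p^{-1/(ne)})$.
\end{cor}

\begin{proof}
In a suitable basis $e_1,\dots,e_n$, wild inertia acts by integral matrices which are upper triangular unipotent modulo $\varpi$. Give $L^n$ the norm for which this basis is orthogonal with $\|e_i\|=|\varpi|^{-i/n}$. Then $\|\rho(g)-1\|\le|\varpi|^{1/n}$ on wild inertia. The weights are the eigenvalues of $\theta_\rho$, so they are bounded by its norm.
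\end{proof}

\section{Construction of the infinitesimal character}\label{sec_constr}

Let $K$ be any $p$-adic field. We first write the definition of \cite{DPS} in the present generality. Let $A$ be a commutative Banach algebra and let $\rho:\Gamma_K\to H(A)$ be continuous and admissible.

The operators $\theta_{\tau\circ\rho}$, for algebraic representations $\tau$ of $H$, satisfy the Leibniz rule for tensor products by \eqref{sen}. They commute with any morphism $f:\tau\to\tau'$, by functoriality applied to the Banach algebra of pairs of matrices $(x,x')$ with $fx=x'f$. By Tannakian duality they come from an element $\theta_\rho\in(C\wt A)\otimes\ghat$.

Equation \eqref{equivariance} and admissibility give $g(P(\theta_\rho))=(gP)(\theta_\rho)$ for $g\in\Gamma_K$ and $P\in S(\ghat^*)^{\Ghat}$. Here $g$ acts on $P$ through $\Gal(E/K)$. In particular $P(\theta_\rho)$ lies in $(C\wt A)^{\Gamma_E}=E\wt A$. Using the isomorphisms of Harish-Chandra and Chevalley we obtain $\Gal(E/K)$-equivariant homomorphisms of $E$-algebras
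\begin{equation}\label{HC}
E\otimes_KZ(\mathfrak g)\cong E\otimes S(\that^*)^W\cong E\otimes S(\ghat^*)^{\Ghat}\xrightarrow{\ P\mapsto P(\theta_\rho)\ }E\wt A.
\end{equation}
Taking invariants defines $\zeta_\rho:Z(\mathfrak g)\to K\wt A$. The two isomorphisms respect the filtrations by degree.

\begin{lem}\label{descend}
Let $\Theta$ be a continuous admissible pseudocharacter over $A$. For $i=1,2$ let $f_i:A\to B_i$ be a continuous homomorphism of commutative Banach algebras, and let $\rho_i:\Gamma_K\to H(B_i)$ be continuous with $\Theta_{\rho_i}=\Theta\otimes_AB_i$. If $f_1$ is a closed embedding, then $\zeta_{\rho_1}$ takes values in $K\wt A$ and $\zeta_{\rho_2}=(1\otimes f_2)\circ\zeta_{\rho_1}$.
\end{lem}

\begin{proof}
The map $(f_1,f_2)$ identifies $A$ with a closed subalgebra of $B_1\times B_2$. It suffices to show that $(P(\theta_{\rho_1}),P(\theta_{\rho_2}))\in C\wt A$ for every $P\in S(\ghat^*)^{\Ghat}$. By the usual proof of Chevalley's theorem, this space is spanned by the polynomials $X\mapsto\tr(d\tau(X)^m)$, where $\tau:\Ghat\to\GL_n$ is a representation and $m\ge0$. So let $P$ be of this form.

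Let $D\subset M_n(B_1)\times M_n(B_2)$ be the closed $\Qp$-span of the pairs $(\tau\rho_1(g),\tau\rho_2(g))$ for $g\in\Gamma_E$. It is a Banach algebra. The pair of traces sends these generators to $\Theta_1(\tr\tau)(g)\in A$, so it sends $D$ continuously into $A$. By functoriality, the Sen operator $\theta\in C\wt D$ of $\Gamma_E\to D^\times$ has components $d\tau(\theta_{\rho_i})$. The pair of traces of $\theta^m$ is $(P(\theta_{\rho_1}),P(\theta_{\rho_2}))$, which therefore lies in $C\wt A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Given $(A,\Theta)$, choose $(B,\rho)$ as in Theorem \ref{reconstruct}. The representation $\rho$ is admissible because $\Theta$ is. The retraction shows that $A\to B$ is a closed embedding and that $K\wt A\to K\wt B$ is injective. Properties (1) and (2) force $\zeta_{A,\Theta}=\zeta_\rho$, which proves uniqueness.

By Lemma \ref{descend}, $\zeta_\rho$ does take values in $K\wt A$ and does not depend on $(B,\rho)$. We take it as the definition of $\zeta_{A,\Theta}$. Property (2) is the case $B=A$. For (1), choose $(B',\rho')$ for $(A',\Theta\otimes_AA')$ and apply Lemma \ref{descend} with $f_2:A\to A'\to B'$.
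\end{proof}

\section{Representations normalising a torus}\label{sec_torus}

From now on $K=F$ is finite over $\Qp$, and $\Thetabar$, $R^{\ps}$, $\XX$ are as in Theorem \ref{thmB}. The main result of this section is Proposition \ref{disc}, which gives a polydisc mapping to $\XX$ on which $\zeta$ is explicit. In proving Theorem \ref{thmB} we may enlarge $L$ and replace $\XX$ by a component of its base change, and we do so freely.

\subsection{Deformation spaces}
Let $X^{\gen}=\Spec A^{\gen}$ be the scheme of representations over $R^{\ps}$ of \cite[Definition 4.5]{PQ}. It is of finite type over $R^{\ps}$ and carries an action of $\Ghat$. Fix a closed embedding $H\subset\SL_n$. We use the following results of Pa\v{s}k\={u}nas and Quast.
\begin{itemize}
\item[(D1)] The $R^{\ps}$-span of the image of $\Gamma_F$ in $M_n(A^{\gen})$ is a finite $R^{\ps}$-module, and $\Gamma_F$ maps continuously to it. The completed local ring of $X^{\gen}$ at a point with finite or $p$-adic residue field is, after enlarging $L$, the framed deformation ring of the corresponding representation \cite[\S\S4, 5, 8]{defG}.
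\item[(D2)] The map $R^{\ps}\to(A^{\gen})^{\Ghat}$ is finite and becomes an isomorphism after inverting $p$. The rings $A^{\gen}[1/p]$ and $R^{\ps}[1/p]$ are normal \cite[Theorem 4.12, Corollary 4.13]{PQ}, \cite[Corollary 15.23]{defG}.
\item[(D3)] For $\rhobar$ with values in a generalised reductive group, the framed deformation ring $R^\square_{\rhobar}$ is $\OO$-flat and $R^\square_{\rhobar}[1/p]$ is normal. Suppose that $\rhobar$ has values in $H$ and that the derived group $\Ghat'$ is simply connected, and let $\overline\psi$ be the image of $\rhobar$ in $H/\Ghat'$. Then, for $L$ large, $R^\square_{\overline\psi}\to R^\square_{\rhobar}$ induces a bijection on irreducible components \cite[Theorems 1.1, 1.2]{defG}.
\end{itemize}
By (D2) and \cite[Theorem 2.3.1]{Con}, $\XX$ corresponds to a connected, equivalently irreducible, component $\mathcal C$ of $\Spec R^{\ps}[1/p]$.

\subsection{Points on every component}
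Let $N$ be the normaliser of $\That$ in $H$. The next lemma is a variant of a theorem of Borel and Serre; for connected groups see \cite{Lin}. We give a proof which also covers wildly ramified $E/F$.

\begin{lem}\label{modp}
A continuous $H$-completely reducible representation $\rhobar:\Gamma_F\to H(\overline k)$ is $\Ghat(\overline k)$-conjugate to one with values in $N(\overline k)$.
\end{lem}

\begin{proof}
All groups in this proof are reduced and defined over $\overline k$. Let $\Delta_1\subset\Delta_0\subset\Delta$ be the images of wild inertia, inertia and $\Gamma_F$. We use three facts from \cite[\S\S3, 6]{BMR}: a completely reducible representation has closed $\Ghat$-orbit, its centraliser is reductive, and its restriction to a normal subgroup is completely reducible. In particular $G_i=Z_{\Ghat}(\Delta_i)^0$ is reductive for $i=0,1$. Both groups are normalised by $\Delta$.

The number of points of the flag variety over a finite field of characteristic $p$ is prime to $p$. So the $p$-group $\Delta_1$ normalises a Borel subgroup of $\Ghat$. By complete reducibility it also normalises a maximal torus of that Borel subgroup. It therefore centralises the sum of the positive coroots, which is a regular cocharacter. Consequently the centraliser in $\Ghat$ of a maximal torus of $G_1$ is a maximal torus.

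A generator of $\Delta_0/\Delta_1$ acts on $G_1$ as a semisimple automorphism, so it stabilises a Borel subgroup and a maximal torus in it \cite[Theorem 7.5]{Ste}. By the same argument, the centraliser in $G_1$ of a maximal torus of $G_0$ is a maximal torus of $G_1$.

Let $\varphi\in\Delta$ generate $\Delta/\Delta_0$. It normalises a Borel subgroup $B_0$ of $G_0$ \cite[Theorem 7.2]{Ste}. Choose a maximal torus $T_0\subset B_0$. Write $\varphi=u\varphi'$, where $u$ lies in the unipotent radical of $B_0$ and $\varphi'$ normalises $(B_0,T_0)$. The sum $\mu$ of the positive coroots of $(G_0,B_0,T_0)$ commutes with $\Delta_0$ and with $\varphi'$. So $\lim_{t\to0}\mu(t)\rhobar\mu(t)^{-1}$ exists and has image $\langle\Delta_0,\varphi'\rangle$. It is conjugate to $\rhobar$, because the orbit is closed. It normalises $T_0$ and $G_1$, and hence the maximal torus $Z_{\Ghat}(Z_{G_1}(T_0))$.
\end{proof}

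\begin{lem}\label{H2}
Let $Y$ be a free abelian group of finite rank on which $\Gamma_F$ acts through a finite quotient. Let $U_\OO$ be $\OO^\times$ or $1+\varpi\OO$, with the trivial action. Then $H^2(\Gamma_F,Y\otimes U_\OO)\to H^2(\Gamma_F,Y\otimes U_{\OO'})$ is zero for the ring of integers $\OO'$ of some finite extension of $L$.
\end{lem}

\begin{proof}
The group $U_\OO$ is a finite product of finitely generated $\mathbb Z_l$-modules $U_l$. As $H^2$ is right exact, $H^2(\Gamma_F,Y\otimes U_l)=H^2(\Gamma_F,Y\otimes\mathbb Z_l)\otimes_{\mathbb Z_l}U_l$. The first factor is finite by Tate duality. For any given $m$, every element of $U_\OO$ is an $m$-th power in $U_{\OO'}$ once $\OO'$ is large.
\end{proof}

\begin{prop}\label{torus_point}
After enlarging $L$, there is a continuous admissible representation $\rho_0:\Gamma_F\to N(\OO)$ whose pseudocharacter lies in $\XX$.
\end{prop}

\begin{proof}
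Let $\mathcal C'$ be the closure in $X^{\gen}$ of the preimage of $\mathcal C$. It is $\Ghat$-stable and $\OO$-flat. Its image in $\Spec R^{\ps}$ is closed by (D2) and \cite[Theorem 3]{Ses}, so it contains the closed point. Thus $\mathcal C'$ contains a representation over $\overline k$. Being closed and stable, it contains all conjugates of the semisimplification. By Lemma \ref{modp} we may assume that it contains some $\rhobar:\Gamma_F\to N(k)$. By (D1) and flatness, after enlarging $L$ there is a lift $\rho:\Gamma_F\to H(\OO)$ of $\rhobar$ with $\Theta_\rho\in\XX$. We will find an $N$-valued lift on the same irreducible component of $\Spec R^\square_{\rhobar}$ as $\rho$.

Assume first that $\Ghat'$ is simply connected. Put $\overline H=H/\Ghat'$ and let $\psi:\Gamma_F\to\overline H(\OO)$ be the image of $\rho$. The morphism $N\to\overline H$ is smooth, and the neutral component of its kernel is the torus $T'=\That\cap\Ghat'$. Hence
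$$N(\OO)\to N(k)\times_{\overline H(k)}\overline H(\OO)$$
is surjective with kernel $X_*(T')\otimes(1+\varpi\OO)$. By Lemma \ref{H2}, after enlarging $L$ the pair $(\rhobar,\psi)$ lifts to $\rho_0:\Gamma_F\to N(\OO)$. The point $\psi$ lies on a unique component of $\Spec R^\square_{\overline\psi}[1/p]$, by normality. So $\rho$ and $\rho_0$ lie on the same component by (D3).

The general case reduces to this one by lifting along a central torus, following Tate and Conrad \cite{Con2}. Choose a $\Gal(E/F)$-equivariant surjection from a lattice $\Lambda$ onto the quotient $\pi_1$ of $X_*(\That)$ by the coroot lattice. The lattice $X_*(\That)\times_{\pi_1}\Lambda$, with coroots $(\alpha^\vee,0)$, defines a pinned group $\widetilde G$ with an action of $\Gal(E/F)$. Its derived group is simply connected. The $L$-group $\widetilde H=\widetilde G\rtimes\Gal(E/F)$ surjects onto $H$, and the kernel is a split torus central in $\widetilde G$.

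By Lemma \ref{H2}, after enlarging $L$ the representation $\rho$ lifts to $\widetilde\rho:\Gamma_F\to\widetilde H(\OO)$. The reduction of $\widetilde\rho$ normalises the preimage of $\That$. Apply the first case to $\widetilde\rho$ and project to $H$.
\end{proof}

\subsection{A polydisc}
Let $\Gamma_F$ act on $Y=X_*(\That)\otimes\Zp$ through $\rho_0$, and let $c_1,\dots,c_m$ be a $\Zp$-basis of $Z^1(\Gamma_F,Y)$. Put $\mathcal S=\OO[[T_1,\dots,T_m]]$ and $\mathbb D=(\Spf\mathcal S)^{\rig}$. For $y\in Y$ the element $(1+T_i)^y\in\That(\mathcal S)$ is defined, and
$$\rho_{\mathcal S}(g)=\prod_i(1+T_i)^{c_i(g)}\cdot\rho_0(g)$$
is a continuous representation. It gives a local homomorphism $R^\square_{\rhobar_0}\to\mathcal S$. This is surjective, because the map $Z^1(\Gamma_F,Y)\otimes k\to Z^1(\Gamma_F,\operatorname{Lie}\Ghat_k)$ on tangent spaces is injective. As $\mathbb D$ is connected, the pseudocharacter of $\rho_{\mathcal S}$ defines a morphism $\mathbb D\to\XX$.

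Let $F'\supset E$ be the fixed field of $\rho_0^{-1}(\That(\OO))$. Enlarge $L$ so that it contains all conjugates of $F'$, and extend each embedding $F\to L$ to $F'$. Then \eqref{HC} identifies $\Spec\ZZ_L$ with $\prod_{F\to L}\that_L/W$. Under this identification $\deg z$ is the degree of $z$ as a polynomial on $\prod\that_L$.

\begin{prop}\label{disc}
The infinitesimal character of $\rho_{\mathcal S}$ is the composition
$$\mathbb D\xrightarrow{\ (\log(1+T_i))_i\ }\mathbb A^m\xrightarrow{\ \beta\ }\prod_{F\to L}\that_L\longrightarrow\prod_{F\to L}\that_L/W,$$
where $\beta$ is a surjective affine linear map.
\end{prop}

\begin{proof}
The map $a:\Hom_{\mathrm{cont}}(\Gamma_{F'},\Qp)\to F'$ of Section \ref{sec_senop} is $\Gal(F'/F)$-equivariant. Its kernel is the line of unramified homomorphisms \cite[\S3.3]{Tate}. The source has dimension $[F':\Qp]+1$, so $a$ is surjective. Tensoring with $\that=Y[1/p]$ and taking invariants gives a surjection
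$$a:H^1(\Gamma_F,\that)\to(F'\otimes\that)^{\Gal(F'/F)}.$$
After tensoring with $L$, the chosen embeddings of $F'$ identify the target with $\prod\that_L$. On $\Gamma_{F'}$ the representation $\rho_{\mathcal S}$ takes values in $\That$. By Lemma \ref{other_tower} and the Leibniz rule, its Sen operator is $\theta_{\rho_0}+\sum_ia(c_i)\log(1+T_i)$. The $a(c_i)$ span $\prod\that_L$, and the assertion follows.
\end{proof}

\section{Application to the space of pseudocharacters}\label{sec_appl}

We now prove Theorem \ref{thmB}. Part (1) follows from the next two propositions and the estimates for $\ell$ recalled in the introduction.

\begin{prop}
For $z\in\ZZ_L\setminus\{0\}$ we have $\|\zeta(z)\|_r=O((1-r)^{-\deg z})$ as $r\to1$.
\end{prop}

\begin{proof}
Let $\mathcal E\subset M_n(A^{\gen})$ be the finite $R^{\ps}$-algebra spanned by the image of $\Gamma_F$, as in (D1). Let $J$ be the ideal generated by the elements $g-1$ with $g$ in wild inertia. The image of $\Gamma_F$ in the finite ring $\mathcal E/\mm\mathcal E$ spans it, and wild inertia maps to a normal $p$-subgroup of this image. Hence $J^{e}\subset\mm\mathcal E$ for some $e\ge1$.

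Let $x\in\XX$ satisfy $|f(x)|\le r$ for all $f\in\mm$. By (D2) it lifts to a closed point of $X^{\gen}[1/p]$, which gives a representation $\rho_x$ on $V=L'^n$ with $L'/L$ finite. The image of $\mathcal E$ in $M_n(L')$ is bounded. So $V$ has a norm $\|\cdot\|_0$ for which $\mathcal E$ acts by operators of norm at most $1$. Then $J^{ei}$ acts by operators of norm at most $r^i$, and therefore
$$\|v\|=\sup_{i\ge0,\ y\in J^i}r^{-i/e}\|yv\|_0$$
is a norm on $V$. For this norm, $\|\rho_x(g)-1\|\le r^{1/e}$ on wild inertia.

By Theorem \ref{thmC}, the eigenvalues of the Sen operator on $V$ have absolute value at most $\kappa_F\ell(r^{1/e})\le\kappa_Fe/\log(1/r)$. The weights of $\That$ on $V$ span $\that^*$. So, for each embedding of $F$, the semisimple part of the Sen operator is conjugate to a point of $\that$ whose coordinates are $O((1-r)^{-1})$, uniformly in $x$. The value $\zeta(z)(x)$ is a fixed polynomial of degree $\deg z$ in these coordinates.
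\end{proof}

\begin{prop}
For $z\in\ZZ_L\setminus\{0\}$ there is $c>0$ with $\|\zeta(z)\|_r\ge c\,\ell(r)^{\deg z}$ for all $r$ close to $1$.
\end{prop}

\begin{proof}
By Proposition \ref{disc}, the pullback of $\zeta(z)$ to $\mathbb D$ is $Q(\log(1+T_1),\dots,\log(1+T_m))$, where $Q$ is a polynomial of degree exactly $\deg z$. Let $c$ be the absolute value of a non-zero coefficient of top degree.

Let $r\in p^{\mathbb Q}$ with $|\varpi|\le r<1$. Since $R^{\ps}\to\mathcal S$ is local, every element of $\mm$ is bounded by $r$ on the polydisc $|T_i|\le r$. By the theory of Newton polygons, $\log(1+T)$ maps the closed disc of radius $r$ in $\Qpbar$ onto the closed disc of radius $\ell(r)$. Hence $\|\zeta(z)\|_r$ is at least the Gauss norm of $Q$ at radius $\ell(r)$, which is at least $c\,\ell(r)^{\deg z}$. The other values of $r$ follow, because $\|\zeta(z)\|_r$ is increasing in $r$ and $\ell$ is continuous.
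\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(2)]
We may assume that $\lambda$ takes values in $L$. By Proposition \ref{disc}, the map from $\mathbb D$ to $\Spec\ZZ_L$ is flat and surjective on $\Qpbar$-points. Its fibre $\mathbb D_\lambda$ is stable under multiplying each $1+T_i$ by a $p$-power root of unity, so it contains a product of $m$ infinite sets. A non-zero power series in one variable with bounded coefficients in a finite extension of $\Qp$ has finitely many zeros in the open disc. It follows that $\mathbb D_\lambda$ is Zariski dense in $\Spec\mathcal S[1/p]$.

Put $R=R^\square_{\rhobar_0}[1/p]$ and let $\pp$ be the kernel of the surjection $R\to\mathcal S[1/p]$. By Proposition \ref{disc} there is $x_0\in\mathbb D$ at which the Sen operator vanishes. Then $(\operatorname{ad}\rho_{x_0})^*(1)$ has no invariants, so $H^2(\Gamma_F,\operatorname{ad}\rho_{x_0})=0$. Thus $R$ is regular at $x_0$, and hence at $\pp$.

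We claim that if $f\in R$ vanishes at every closed point with infinitesimal character $\lambda$, then $f=0$ in $R_\pp$. Suppose not, and let $j$ satisfy $f\in\pp^jR_\pp\setminus\pp^{j+1}R_\pp$. For all $x$ in a dense open subset of $\Spec\mathcal S[1/p]$, the local ring $R_x$ is regular, $f$ lies in $\pp^jR_x$, and the class of $f$ in
$$\pp^j/\pp^{j+1}\otimes k(x)=\Sym^j\bigl(\pp/\pp^2\otimes k(x)\bigr)$$
is non-zero. Choose such an $x$ in $\mathbb D_\lambda$.

Let $\widehat R$ be the completion of $R$ at $x$. It is a $\ZZ_L$-algebra through $\zeta$. Put $\mathfrak a=(\ker\lambda)\widehat R$. The Nullstellensatz on an affinoid neighbourhood of $x$ gives $f^q\in\mathfrak a$ for some $q\ge1$. The module $\widehat R/\pp^{jq}\widehat R$ is a successive extension of free modules over $\widehat\OO_{\mathbb D,x}$, so it is flat over $\ZZ_L$. Therefore
$$f^q\in\mathfrak a\cap\pp^{jq}\widehat R=\mathfrak a\,\pp^{jq}.$$
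So the class of $f^q$ in $\Sym^{jq}(\pp/\pp^2\otimes k(x))$ is zero. But it is the $q$-th power of a non-zero element of a polynomial ring. This contradiction proves the claim.

Finally, let $f$ be a regular function on $\mathcal C$ which vanishes at all points with infinitesimal character $\lambda$, and extend it by zero to an element of $R^{\ps}[1/p]$. By the claim its image in $R_\pp$ is zero. Since $R_{x_0}$ is a domain, $f$ vanishes in the completion of $R$ at $x_0$. This completion is the framed deformation ring of $\rho_{x_0}$, and so it is the completed local ring of $X^{\gen}$ at $\rho_{x_0}$ by (D1).

The preimage of $\mathcal C$ in $X^{\gen}[1/p]$ is normal. It is connected by (D2), because idempotents are $\Ghat$-invariant. So it is integral, and $f$ vanishes on it. As $R^{\ps}[1/p]\to A^{\gen}[1/p]$ is injective, $f=0$.
\end{proof}

\end{document}
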